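\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\covol}{covol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\bew}{\noindent\underline{Proof.}\ }
\newcommand{\eb}{\phantom{zzz}\hfill{$\square $}\smallskip}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fB}{{\mathfrak{B}}}
\newcommand{\fD}{{\mathfrak{D}}}
\newcommand{\fE}{{\mathfrak{E}}}
\newcommand{\fb}{{\mathfrak{b}}}
\newcommand{\fc}{{\mathfrak{c}}}
\newcommand{\fd}{{\mathfrak{d}}}
\newcommand{\fj}{{\mathfrak{j}}}
\newcommand{\fm}{{\mathfrak{m}}}
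\newcommand{\fn}{{\mathfrak{n}}}
\newcommand{\fp}{{\mathfrak{p}}}
\newcommand{\fq}{{\mathfrak{q}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\one}{{\mathbf{1}}}

\begin{document}
\begin{center}
{\Large {\bf Even unimodular ideal lattices of large minimum.}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\sc Abstract.}
{\small
Whenever the $m$-th cyclotomic field carries an even unimodular ideal
lattice, it carries one of packing density at least $c_0\,m\,2^{-n}$, where
$n=\varphi(m)$ and $c_0>0$ is an absolute constant. All but a proportion
$O(1/m)$ of these lattices have minimum greater than $n/(2\pi e)$. So the family
that contains the Leech lattice and the extremal lattices of Nebe and
Sakamoto attains the Conway--Thompson bound, and eventually exceeds it.
This follows from a mean value estimate that holds uniformly for every
cyclotomic ideal lattice and its finitely many twists by ideal classes.
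}

\section{Introduction.}

A lattice $L$ is the $\Z$-span of a basis of a Euclidean space of
dimension $n$. Its {\em minimum} $\min(L)$ is the least value of $(x,x)$ for
$0\neq x\in L$. If the ball of radius $\sqrt{\min(L)}$ has volume
$V\covol(L)$, then the sphere packing defined by $L$ has {\em density}
$V2^{-n}$. The lattice is {\em unimodular} if it equals its dual $L^{\#}$, and
{\em even} if all $(x,x)$ are even. An even unimodular lattice of minimum
$2\lfloor n/24\rfloor+2$, the largest value allowed by modular forms, is
{\em extremal}.

Many of the best even unimodular lattices have an automorphism whose
characteristic polynomial is the $m$-th cyclotomic polynomial. They are then
{\em ideal lattices} in $\Q(\zeta_m)$. This holds for $E_8$, for the Leech
lattice ($m=39$, \cite{Craig}), for Nebe's extremal lattice of dimension 72
($m=91$, \cite{Nebe}), and for Sakamoto's extremal lattice $L$ of dimension 88
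($m=115$, \cite{Sakamoto}). Bayer-Fluckiger \cite{Bayer} determined the fields
in which such lattices exist, and cyclotomic lattices have been searched by
computer since \cite{BQS}.

There are no extremal lattices of dimension $n>163264$ \cite{JR}. In large
dimensions the standard of comparison is the theorem of Conway and Thompson
\cite[Chapter II, \S 9]{MH}. By averaging over all even unimodular lattices it
produces one with density $\gg 2^{-n}$, and so with minimum
$(1+o(1))\,n/(2\pi e)$ or more. It says nothing about ideal lattices, which make
up a vanishing part of the mass. For those, the inequality between the
arithmetic and the geometric mean gives a lower bound for the minimum that is
only $O(\log n)$. This leaves open whether the success of the cyclotomic
construction is an accident of small dimensions.

This paper shows that it is not. Almost every even unimodular ideal lattice in
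$\Q(\zeta_m)$ has minimum greater than $n/(2\pi e)$, and at least half of them
have density $\gg m2^{-n}$ (Theorem \ref{main}). In particular there are even
unimodular lattices whose automorphism group is irreducible over $\Q$ and whose
minimum grows linearly with the dimension. We know of no earlier proof of this
last statement. For the Barnes--Wall lattices, the classical family with
irreducible groups, the minimum has order $\sqrt n$.

The closest earlier work concerns lattices that need not be integral.
Venkatesh \cite{Venkatesh} gained the factor $m$ by averaging over
$\Z[\zeta_m]$-lattices of rank two. Gargava and Viazovska \cite{GV} treated rank
one, where they average over the ideal class and over a continuous family of
metrics. For unimodular lattices the metric cannot be deformed, and only a
finite class group is left. The average over this group is a divisor sum over
the points of a lattice in a simplex of dimension $n/2$ (Section \ref{Ideal}).
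These points are equidistributed modulo ideals of very large norm, which we
deduce from the reverse Minkowski theorem of Regev and Stephens-Davidowitz
\cite{RS} (Section \ref{Simplex}). The divisor sum can then be bounded by the
method of Erd\H{o}s \cite{Erdos} and Shiu \cite{Shiu}, uniformly in the degree
(Section \ref{Proof}).

The results are asymptotic, with very large constants, and they give no new
extremal lattice. If integrality is not required then denser lattices are known,
by the work of Klartag \cite{Klartag} and its refinements \cite{AGZ}, \cite{GGS}.

\section{The twists of an ideal lattice.}\label{Ideal}

Let $K=\Q(\zeta)$ for a primitive $m$-th root of unity $\zeta$. Without loss of
generality $m\geq4$ is even, so that $K$ contains exactly $m$ roots of unity.
Write $n=\varphi(m)=2d$ and $F=\Q(\zeta+\zeta^{-1})$. The rings of integers,
differents and absolute values of the discriminants are denoted by $O_K,O_F$,
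by $\fD_K,\fD_F$ and by $D_K,D_F$. Capital gothic letters are ideals of $K$,
small ones are ideals of $F$, and $\Nm$ is the absolute norm. The real
embeddings make $F$ a subring of $\R^d$, and for $t\in\R^d$ we put
$\Tr(t)=\sum t_j$ and $\Nm(t)=\prod t_j$. All constants implied by $O$, $\ll$
and $\asymp$ are absolute.

For a fractional ideal $\fA$ and $c\in\R_{>0}^d$ the {\em ideal lattice}
$L(\fA,c)$ is the $\Z$-module $\fA$ with
$$(x,x):=2\Tr(c\,x\overline x).$$
Its covolume is $\Nm(c)\Nm(\fA)D_K^{1/2}$, and multiplication by $\zeta$ is an
automorphism.

\begin{definition}
Let $\cC$ be the group of pairs $(\fB,\gamma)$ with $\gamma\in F$ totally
positive and $\fB\overline{\fB}=\gamma O_K$, taken modulo the pairs
$(yO_K,y\overline y)$ for $y\in K^*$. For $L=L(\fA,c)$ and the class $g\in\cC$
of $(\fB,\gamma)$ the {\em twist} of $L$ by $g$ is
$$L_g:=L(\fA\fB,c/\gamma).$$
\end{definition}

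This is Shimura's class group of $K$, and it is finite. The twist is well
defined up to $O_K$-linear isometry and has the same covolume as $L$.

\begin{theorem}\label{mean}
There is an absolute constant $C$ with the following property. Let $L$ be any
ideal lattice of covolume $1$ in $K$, and let $B$ be the closed ball about $0$
of volume $V$, where $e^{-d}\leq V\leq e^d$. Then
$$\frac1{|\cC|}\sum_{g\in\cC}|\{0\neq x\in L_g\cap B\}|\leq CV .$$
\end{theorem}

The proof occupies Sections \ref{Simplex} and \ref{Proof}. We first draw the
consequences.

\subsection{Unimodular lattices.}

If $L=L(\fA,c)$ is integral, then $c\in F$ and
$L=(c\,\fA\overline{\fA}\fD_K)L^{\#}$. The ideal in brackets is unchanged by
twisting, and two lattices with the same ideal are twists of each other. So the
$O_K$-isometry classes of unimodular ideal lattices, if there are any, are
permuted simply transitively by $\cC$. By \cite{Bayer} even unimodular ideal
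lattices exist if and only if $8\mid n$ and $m/2$ is not a prime power. In that
case every integral ideal lattice is even. Indeed $\beta=(1-\zeta)^{-1}$ lies in
$O_K$ and $\beta+\overline\beta=1$, so $(x,x)=2(\beta x,x)$.

\begin{theorem}\label{main}
There are absolute constants $c_0,C_0>0$ such that the following holds whenever
$8\mid n$ and $m/2$ is not a prime power. Among the $O_K$-isometry classes of
even unimodular ideal lattices in $K$,
\begin{itemize}
\item[(a)] all but a proportion $C_0/m$ have minimum greater than $n/(2\pi e)$;
\item[(b)] at least half have density at least $c_0\,m\,2^{-n}$, and hence
minimum at least
$$\frac{n+3\log n}{2\pi e}-C_0 .$$
\end{itemize}
\end{theorem}

\bew
The roots of unity act freely on the non-zero vectors, so a lattice with a
non-zero vector in $B$ has at least $m$ of them. By Theorem \ref{mean} this
happens for a proportion at most $CV/m$ of the twists. Every other twist has
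density greater than $V2^{-n}$ and, by Stirling's formula, minimum greater than
$$\frac{(V\,d!)^{1/d}}{\pi}\geq\frac{n+2\log V+\log(\pi n)}{2\pi e}.$$
Take $V=1$ for (a) and $V=m/(2C)$ for (b). The second value lies in
$[e^{-d},e^d]$ for all but finitely many $m$, and these are covered by adjusting
the constants.
\eb

\begin{rem}
(a) If $m$ is the product of the first $k\geq3$ primes, then the density in
Theorem \ref{main} is $\gg n\log\log n\cdot2^{-n}$. \\
(b) The same proof applies to the twists of any ideal lattice. The lattice is
Arakelov-modular of level $\ell$ in the sense of \cite{BayerSuarez} if
$L=\lambda L^{\#}$ for some $\lambda\in K$ with $\lambda\overline\lambda=\ell$,
and twisting preserves this. So if $K$ carries such an $\ell$-modular lattice,
then it carries one of density at least $c_0\,m\,2^{-n}$, with a constant that
does not depend on $\ell$.
\end{rem}

\subsection{The average as a divisor sum.}

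Let $\chi$ be the quadratic character of $K/F$ and $L(s,\chi)=\zeta_K(s)/\zeta_F(s)$.
For an integral ideal $\fm$ let $\tau(\fm)$ be the number of its divisors and
let $r(\fm)=\sum_{\fd\mid\fm}\chi(\fd)$ be the number of integral ideals of $K$
of relative norm $\fm$. Then $r$ is multiplicative and $0\leq r\leq\tau$. The
next lemma is the part that we need of Hecke's classical description of the
average theta series as an Eisenstein series of weight one.

\begin{lemma}\label{hecke}
Let $L=L(\fA,c)$ and let $\fn$ be the relative norm of $\fA$. For $T>0$ the
average over $g\in\cC$ of the number of $x\in L_g$ with $0<(x,x)\leq2T$ is at
most
$$\frac{(2\pi)^d}{L(1,\chi)}\Big(\frac{D_F}{D_K}\Big)^{1/2}\sum_\nu r(\nu\fn^{-1}),$$
where $\nu$ runs through the totally positive elements of $\fn$ with
$\Tr(c\nu)\leq T$.
\end{lemma}

\bew
Fix a representative $(\fB,\gamma)$ of each $g$. To $0\neq x\in\fA\fB$ attach
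$\nu=x\overline x/\gamma$ and the integral ideal $\fE=x(\fA\fB)^{-1}$, which has
relative norm $\nu\fn^{-1}$. Then $(x,x)=2\Tr(c\nu)$. The pair $(\nu,\fE)$
determines $g$, which is the class of $((\fA\fE)^{-1},\nu^{-1})$. It then
determines $xO_K$ and $x\overline x$, and hence $x$ up to a root of unity. So the
number of pairs $(g,x)$ is at most $m\sum_\nu r(\nu\fn^{-1})$.

Let $U_K,U_F$ be the unit groups, $U_F^+$ the group of totally positive units,
and $q=[U_K:\langle\zeta\rangle U_F]=[\Nm_{K/F}U_K:U_F^2]$. There is an exact
sequence
$$1\to U_F^+/\Nm_{K/F}U_K\to\cC\to\Cl(K)\to\Cl^+(F),$$
and the narrow class group $\Cl^+(F)$ has order $h_F[U_F^+:U_F^2]$. Together with
the analytic class number formula \cite[Chapter 4]{Washington} this gives
$$|\cC|\geq\frac{h_K}{q\,h_F}=\frac{m\,L(1,\chi)}{(2\pi)^d}\Big(\frac{D_K}{D_F}\Big)^{1/2}.$$
\eb

\section{Lattice points in a simplex.}\label{Simplex}

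An ideal lattice of covolume 1 has minimum at least $nD_K^{-1/n}$, by the
inequality between the arithmetic and the geometric mean. So Theorem \ref{mean}
is clear for any finite set of $m$. From now on $d$ is larger than a suitable
absolute constant. In particular $m\leq d^2$.

\subsection{The primes of $F$.}

Put
$$Z(x)=\prod_{\Nm\fp\leq x}\Big(1-\frac1{\Nm\fp}\Big)^{-1},\qquad
P(x)=\prod_{\Nm\fp\leq x}\Big(1-\frac{\chi(\fp)}{\Nm\fp}\Big)^{-1}.$$

\begin{lemma}\label{primes}
(a) For $x\geq2$ one has
$\sum_{\Nm\fp\leq x}\frac{\log\Nm\fp}{\Nm\fp}\ll\log x+\log^2d$. \\
(b) $Z:=Z(d^d)\leq\exp(O(\log^2d))$. \\
(c) $P(x)\asymp L(1,\chi)$ for $x\geq\exp(\sqrt d)$. In particular
$L(1,\chi)\gg1/Z$.
\end{lemma}

\bew
(a) Let $p\mid m$ and let $m'$ be the part of $m$ prime to $p$. The primes above
$p$ have norm $\equiv\pm1\pmod{m'}$, hence norm at least $\varphi(m')$, and
their residue degrees add up to at most $\varphi(m')$. They contribute at most
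$\log p$, and all $p\mid m$ together contribute at most $\log m$.

The other primes have norm $\equiv\pm1\pmod m$, and each norm occurs at most
$d\leq m/2$ times. So the norms up to $m^2$ contribute
$\ll\sum_{k\leq m}(\log m)/k\ll\log^2d$. The norms $p^f>m^2$ with $f\geq2$
contribute at most $d\sum p^{-f}\log p\ll\log m$. The prime norms above $m^2$
contribute $\ll\log x$, by partial summation from the Brun--Titchmarsh
inequality $\pi(t;m,\pm1)\ll t/(d\log t)$ for $t\geq m^2$.

(b) Partial summation in (a) gives
$\sum_{\Nm\fp\leq d^d}1/\Nm\fp\ll\log^2d$.

(c) The primes of degree at least 2 and the higher terms of the logarithms are
negligible, so
$$\log\frac{L(1,\chi)}{P(x)}=d\sum_{p>x}\frac{\epsilon(p)}p+O(1),$$
where $\epsilon(p)=\pm1$ if $p\equiv\pm1\pmod m$ and $\epsilon(p)=0$ otherwise.
As $m\leq(\log x)^4$, the Siegel--Walfisz theorem gives
$\sum_{p\leq t}\epsilon(p)\ll t/(\log t)^4$ for $t\geq x$. So the first term on
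the right is $\ll d/(\log x)^3\ll1$. Finally $P(x)\geq1/Z(x)$.
\eb

For every $k\geq0$ the function $\tau^k$ is at most the number of ordered
factorisations into $2^k$ ideals. Hence
\begin{equation}\label{tau}
\sum_{\Nm\fb\leq d^d}\frac{\tau(\fb)^k}{\Nm\fb}\leq Z^{2^k}.
\end{equation}

\subsection{Gaussian sums over ideals.}

We use the following reverse Minkowski theorem.

\begin{theorem}\label{RM} (\cite{RS})
If all non-zero sublattices of an $n$-dimensional lattice have covolume at
least $1$, then the sum of $\exp(-100\pi(\log n+2)^2(x,x))$ over the lattice is
at most $3/2$.
\end{theorem}

For a lattice $M$ in $\R^d$ let $\Theta(M)=\sum_{\xi\in M}e^{-|\xi|^2}$. Poisson
summation gives the well known inequalities (see \cite{Banaszczyk})
\begin{equation}\label{poisson}
\sum_{\xi\in M}e^{-|\xi-y|^2}\leq\Theta(M),\qquad
\Theta(\lambda M)\leq\lambda^{-d}\Theta(M)
\end{equation}
for $y\in\R^d$ and $0<\lambda\leq1$. If $M=a\fj$ with $a\in\R_{>0}^d$ and a
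fractional ideal $\fj$, put
$$\rho(M):=(\Nm(a)\Nm\fj)^{1/d}.$$
Every $0\neq\xi\in M$ satisfies $|\Nm(\xi)|\geq\rho(M)^d$, and therefore
$|\xi|^2\geq d\rho(M)^2$. It is essential below that the next bound depends on
$a$ only through $\Nm(a)$.

\begin{lemma}\label{gauss}
For $M=a\fj$ one has
$\ \Theta(M)-1\leq e^{-\sqrt d}+2\big(d^{1/5}\rho(M)\big)^{-d}$.
\end{lemma}

\bew
Write $\rho=\rho(M)$. The lattice $M$ is isometric to a sublattice of
$M'=L(\fj O_K,a^2/2)$. If $f$ is the conductor of $K$, then
$D_K^{1/n}=f\prod_{p\mid f}p^{-1/(p-1)}\geq\sqrt f\geq\sqrt n$, so
$$\covol(M')^{2/n}=\tfrac12\rho^2D_K^{1/n}\geq\tfrac12\rho^2\sqrt n .$$
Among the non-zero sublattices of $M'$ that minimise
$\covol^{1/{\rm rank}}$ there is a unique largest one \cite{Grayson}. It is
invariant under $\zeta$, so it is an ideal and has full rank. (This use of an
irreducible group goes back to Bost \cite{Bost}.) Hence Theorem \ref{RM} applies
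to $M'$ rescaled to covolume 1.

If $\rho\geq d^{-1/5}$, then $\rho^2\sqrt n\geq d^{1/10}$, and we obtain
$\sum_{\xi\in M}e^{-|\xi|^2/2}\leq3/2$. Therefore
$\Theta(M)-1\leq e^{-d\rho^2/2}\leq e^{-\sqrt d}$. If
$\lambda=d^{1/5}\rho<1$, then this bound holds for $\lambda^{-1}M$, and
\eqref{poisson} gives $\Theta(M)\leq2\lambda^{-d}$.
\eb

\subsection{Equidistribution modulo ideals.}

Fix $L=L(\fA,c)$ and $V$ as in Theorem \ref{mean}, and let $\fn$ be the relative
norm of $\fA$. Then $\Nm(c)\Nm\fn=D_K^{-1/2}$. The ball $B$ is given by
$(x,x)\leq2\kappa d$, where
\begin{equation}\label{kappa}
V=\frac{(2\pi\kappa d)^d}{d!},\qquad\mbox{so that }\ e^{-2}\leq2\pi\kappa\leq e .
\end{equation}
The substitution $t=c\nu/\kappa$ turns the sum in Lemma \ref{hecke} into a sum
over the non-zero points of $\Lambda\cap S$, where
$$\Lambda:=\kappa^{-1}c\,\fn,\qquad S:=\{t\in\R_{\geq0}^d\mid\Tr(t)\leq d\}.$$
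We have
\begin{equation}\label{covol}
\covol(\Lambda)=\kappa^{-d}(D_F/D_K)^{1/2}.
\end{equation}
Put $M:=2\pi\Lambda^{\#}=2\pi\kappa c^{-1}(\fn\fD_F)^{-1}$. Since
$D_K\geq D_F^2$, we get $\rho(M)\geq2\pi\kappa\geq e^{-2}$. Finally let
$$Y:=d^{\,d/100}.$$

\begin{proposition}\label{level}
There are a function $W:\Lambda\to\R_{\geq0}$ and a number
$0\leq X\ll d^{-1/2}$ with the following properties.
\begin{itemize}
\item[(a)] $W(t)\gg e^{-d}\covol(\Lambda)$ for $t\in\Lambda\cap S$.
\item[(b)] For integral ideals $\fb$ define $R(\fb)$ by
$\sum_{t\in\fb\Lambda}W(t)=(X+R(\fb))/\Nm\fb$. Then $R(\fb)\ll1$ for
$\Nm\fb\leq Y^3$, and
$$\sum_{\Nm\fb\leq Y^3}\frac{\tau(\fb)^4\,|R(\fb)|}{\Nm\fb}\ll e^{-\sqrt d/5}.$$
\end{itemize}
\end{proposition}

\bew
We first construct $W$. Let $h$ be the probability density of $H+G-1/d$, where
$H$ is exponential of mean 1 and $G$ is an independent centred Gaussian variable
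of variance $d^{-4}$. Restricting to $|G|\leq1/d$ shows that
$h(s)\geq(1-d^{-2})e^{-s-2/d}$ for $s\geq0$.

Let $\delta=2^{-11}$ and $k(s)=s^{-2}\sin^2(\delta s/2)$. Then
$k(s)+k(s+\pi/\delta)\geq(|s|+\pi/\delta)^{-2}$, so a constant multiple $\phi$ of
this sum satisfies $\phi(s)\geq e^{-|s|}$. Moreover
$\phi(s)=\int_{-\delta}^\delta\psi(x)e^{ixs}dx$ with a bounded function $\psi$.
Put
$$\Phi(t)=\phi(\Tr(t)-d)\prod_{j=1}^dh(t_j),\qquad W=\covol(\Lambda)\,\Phi .$$
This is a non-negative Schwartz function, and it satisfies (a). Let
$\widehat\Phi(\xi)=\int\Phi(t)e^{-i\Tr(t\xi)}dt$. By Poisson summation the
identity in (b) holds with
$$X=\widehat\Phi(0),\qquad R(\fb)=\sum_{0\neq\xi\in\fb^{-1}M}\widehat\Phi(\xi).$$

The Fourier transform of $h$ has absolute value
$$(1+s^2)^{-1/2}e^{-s^2/(2d^4)}=\E\,e^{-u_1s^2},$$
where $u_1-1/(2d^4)$ is a random variable with density $(\pi v)^{-1/2}e^{-v}$ on
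$v>0$. Let $u=(u_1,\ldots,u_d)$ consist of independent copies of $u_1$. Write
$|y|_u^2=\sum u_jy_j^2$ and $\one=(1,\ldots,1)$. Then
$$|\widehat\Phi(\xi)|\ll\int_{-\delta}^\delta\E\,e^{-|\xi-x\one|_u^2}\,dx .$$
In particular $X\ll\int(1+x^2)^{-d/2}dx\ll d^{-1/2}$, and
\begin{equation}\label{RT}
|R(\fb)|\ll\int_{-\delta}^\delta\E\,T_\fb(u,x)\,dx,\qquad
T_\fb(u,x):=\sum_{0\neq\xi\in\fb^{-1}M}e^{-|\xi-x\one|_u^2}.
\end{equation}

From now on $\Nm\fb\leq Y^3$ and $|x|\leq\delta$. The lattice
$\sqrt u\,\fb^{-1}M$ has $\rho\geq e^{-2}d^{-3/100}\Nm(u)^{1/(2d)}$. So
\eqref{poisson} and Lemma \ref{gauss} give
\begin{equation}\label{crude}
T_\fb(u,x)\leq2+2(e^2d^{-1/6})^d\Nm(u)^{-1/2}.
\end{equation}
Since $\E\,u_1^{-1/2}\ll\log d$, the second term has expectation at most
$2^{-d}$. This proves $R(\fb)\ll1$.

Call $u$ {\em good} if $\prod_j\min(1,u_j)\geq2^{-12d}$. We have
$\E\min(1,u_1)^{-1/4}\leq1+\Gamma(\frac14)/\Gamma(\frac12)<4$. By Markov's
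inequality $u$ fails to be good with probability at most $4^d/8^d=2^{-d}$. By
\eqref{crude} these $u$ contribute $O(2^{-d})$ to $\E\,T_\fb$.

Now fix $x$ and a good $u$. Let $\xi_0$ be a point of the union of {\em all} the
lattices $\fb^{-1}M$ with $\Nm\fb\leq Y^3$ that is closest to $x\one$ with
respect to $|\cdot|_u$. Let $\fq=\{y\in O_F\mid y\xi_0\in M\}$ be its
denominator. Then $\Nm\fq\leq Y^3$, and $\xi_0\in\fb^{-1}M$ if and only if
$\fq\mid\fb$. Every $\xi\in\fb^{-1}M$ satisfies
$$|\xi-x\one|_u\geq\tfrac12|\xi-\xi_0|_u,\qquad\xi-\xi_0\in(\fb\fq)^{-1}M .$$
The lattice $\frac12\sqrt u\,(\fb\fq)^{-1}M$ has $\rho\gg d^{-6/100}$. By Lemma
\ref{gauss} the terms $\xi\neq\xi_0$ therefore contribute at most
$2e^{-\sqrt d}$ to $T_\fb(u,x)$.

The term $\xi=\xi_0$ occurs only if $\xi_0\neq0$ and $\fq\mid\fb$. If
$|\xi_0-x\one|_u^2\geq\delta^2d$, then it is at most $e^{-\sqrt d}$. Otherwise
the numbers $y_j=\sqrt{u_j}\,|\xi_{0,j}-x|$ have mean at most $\delta$, and
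$|\xi_{0,j}|\leq(\delta+y_j)\min(1,u_j)^{-1/2}$. It follows that
$$\frac{e^{-2d}}{\Nm\fq}\leq|\Nm(\xi_0)|\leq(2\delta)^d\,2^{6d}=16^{-d}.$$
So $\Nm\fq\geq2^d$, and the sum of $1/\Nm\fb$ over the multiples $\fb$ of $\fq$
with $\Nm\fb\leq Y^3$ is at most $2^{-d}Z$. In all cases
$$\sum_{\Nm\fb\leq Y^3}\frac{T_\fb(u,x)}{\Nm\fb}\ll Ze^{-\sqrt d}.$$

By \eqref{RT} we obtain $\sum|R(\fb)|/\Nm\fb\ll Ze^{-\sqrt d}$. On the other
hand $\sum\tau(\fb)^8|R(\fb)|/\Nm\fb\ll Z^{256}$ by \eqref{tau}. The
Cauchy--Schwarz inequality and Lemma \ref{primes} (b) finish the proof.
\eb

\section{The proof of Theorem \ref{mean}.}\label{Proof}

For $0\neq t=c\nu/\kappa\in\Lambda\cap S$ put $\fm(t)=\nu\fn^{-1}$. Then
$\fb\mid\fm(t)$ if and only if $t\in\fb\Lambda$. Since $\Nm(t)\leq1$ on $S$ and
$\kappa<1$,
\begin{equation}\label{size}
\Nm\fm(t)=\kappa^d\Nm(t)D_K^{1/2}\leq m^d\leq Y^{200}.
\end{equation}
So Proposition \ref{level} controls the divisors of $\fm(t)$ up to a fixed power
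of its norm. This is what the method of \cite{Erdos} and \cite{Shiu} requires.

\subsection{An upper bound sieve.}

Call an integral ideal {\em $z$-smooth} if all its prime divisors have norm at
most $z$. Put $z_k=Y^{2^{-k}}$ and let $k_1$ be the largest integer with
$2^{k_1}\leq d^{1/4}$. For $z\geq z_{k_1}$ we have $\log z\geq\sqrt d$, so Lemma
\ref{primes} gives
\begin{equation}\label{mertens}
\sum_{\Nm\fp\leq z}\frac{\log\Nm\fp}{\Nm\fp}\ll\log z,\qquad P(z)\asymp L(1,\chi).
\end{equation}
Fix an absolute constant $k_0\geq1$ such that this sum is at most
$\frac12\log Y$ for $z=z_{k_0}$.

\begin{lemma}\label{selberg}
Let $\Nm\fc\leq Y$ and $z\leq z_{k_0}$. Let $\Sigma(\fc,z)$ be the sum of $W(t)$
over those $t\in\fc\Lambda$ that lie in no $\fc\fp\Lambda$ with $\Nm\fp\leq z$.
Then
$$\Sigma(\fc,z)\leq\frac{2X}{Z(z)\Nm\fc}+
\sum_{\Nm\fd\leq Y^2}\frac{\tau(\fd)^2\,|R(\fc\fd)|}{\Nm(\fc\fd)}.$$
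\end{lemma}

\bew
Apply Selberg's sieve \cite[Chapter 6]{IK}, whose proof uses only unique
factorisation, with the density $1/\Nm\fd$ and with weights supported on the
squarefree $z$-smooth ideals of norm at most $Y$. It gives the stated remainder
and the main term $X/(J\Nm\fc)$, where $J$ is the sum of
$\prod_{\fp\mid\fd}(\Nm\fp-1)^{-1}$ over these ideals $\fd$.

Without the condition $\Nm\fd\leq Y$ this sum equals $Z(z)$. So $J/Z(z)$ is the
probability that $\Nm\fd\leq Y$, when each prime of norm at most $z$ is put into
$\fd$ independently with probability $1/\Nm\fp$. The expectation of
$\log\Nm\fd$ is at most $\frac12\log Y$, and hence $J\geq Z(z)/2$.
\eb

\subsection{The divisor sum.}

\begin{proposition}\label{divsum}
$\displaystyle\sum_{0\neq t\in\Lambda\cap S}W(t)\,r(\fm(t))\ll d^{-1/2}L(1,\chi)$.
\end{proposition}

\bew
By Lemma \ref{primes} the right hand side is at least $\exp(-O(\log^2d))$, so
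terms of size $\exp(-d^{1/5})$ may be neglected. Write $\fm=\fm(t)$ and let
$\fm_k$ be its largest $z_k$-smooth divisor. We say that $t$ has {\em type} $k$
if $k$ is the least integer in $[k_0,k_1]$ with $\Nm\fm_k\leq Y$.

Let $t$ have type $k$. If $k=k_0$, put $\fc=\fm_k$. If $k>k_0$, then
$\Nm\fm_{k-1}>Y$. In this case multiply $\fm_k$ by the prime factors of
$\fm_{k-1}/\fm_k$, one at a time, for as long as the norm stays at most $Y$.
Since $z_{k-1}\leq Y^{1/2}$, this produces a $z_{k-1}$-smooth divisor $\fc$ of
$\fm$ with $Y^{1/2}<\Nm\fc\leq Y$.

In both cases the largest $z_k$-smooth divisor $\fc_k$ of $\fc$ is $\fm_k$, and
$t$ is counted in $\Sigma(\fc,z_k)$. By \eqref{size} the ideal $\fm/\fm_k$ has at
most $200\cdot2^k$ prime factors, counted with multiplicity, and it is prime to
$\fm_k$. So type $k$ contributes at most
$$2^{200\cdot2^k}\sum_\fc r(\fc_k)\,\Sigma(\fc,z_k),$$
where $\fc$ runs through the ideals that satisfy the above conditions on
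smoothness and norm. We insert Lemma \ref{selberg}. By Proposition \ref{level}
(b) the remainders contribute
$\ll k_12^{200d^{1/4}}e^{-\sqrt d/5}$ for all types together, which is
negligible. The main term for type $k$ is
\begin{equation}\label{mainterm}
2^{200\cdot2^k}\,\frac{2X}{Z(z_k)}\sum_\fc\frac{r(\fc_k)}{\Nm\fc}.
\end{equation}

For $k=k_0$ the last sum is at most the Euler product $Z(z_k)P(z_k)$. By
\eqref{mertens} the main term is then $\ll XL(1,\chi)$.

For $k>k_0$ write $z=z_k$, so that $z_{k-1}=z^2$, and let $\eta=402/\log z$. As
$\Nm\fc>Y^{1/2}$, the last sum in \eqref{mainterm} is at most
$$Y^{-\eta/2}\prod_{\Nm\fp\leq z^2}\big(1-\Nm\fp^{\eta-1}\big)^{-1}
\prod_{\Nm\fp\leq z}\big(1-\chi(\fp)\Nm\fp^{\eta-1}\big)^{-1}.$$
Here $Y^{-\eta/2}=e^{-201\cdot2^k}$. We have $\eta\leq\frac12$ and
$\Nm\fp^\eta\ll1$. So replacing $\eta$ by 0 changes the logarithm of the two
products by $\ll\eta\sum_{\Nm\fp\leq z^2}(\log\Nm\fp)/\Nm\fp\ll1$. Also
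$Z(z^2)\ll Z(z)$ by \eqref{mertens}. The products are therefore $\ll Z(z)P(z)$,
and \eqref{mainterm} is $\ll e^{-2^k}XL(1,\chi)$. Summing over $k$ shows that the
points with a type contribute $\ll XL(1,\chi)\ll d^{-1/2}L(1,\chi)$.

It remains to treat the points without a type. For these $\Nm\fm_{k_1}>Y$, so
$\fm$ has a $z_{k_1}$-smooth divisor $\fc$ with $Y^{1/2}<\Nm\fc\leq Y$.
Proposition \ref{level} gives $\sum_{t\in\fc\Lambda}W(t)\ll1/\Nm\fc$. The
argument just used, now with $\eta=1/\log z_{k_1}$, bounds the total weight of
these points by
\begin{equation}\label{rare}
O\big(Y^{-\eta/2}Z\big)=O\big(Z\exp(-d^{1/4}/4)\big).
\end{equation}

We combine this with a crude second moment, using Landreau's form
\cite{Landreau} of an inequality of van der Corput. By \eqref{size} the ideal
$\fm$ has at most 400 prime factors of norm greater than $Y^{1/2}$. The other
prime factors can be grouped into ideals of norm at most $Y$, all but one of
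which have norm greater than $Y^{1/2}$. There are at most 401 such groups. As
$\tau$ is submultiplicative,
$$r(\fm)^2\leq\tau(\fm)^2\ll\sum_{\fb\mid\fm,\ \Nm\fb\leq Y}\tau(\fb)^{802}.$$
So $\sum_tW(t)\,r(\fm(t))^2\leq\exp(O(\log^2d))$ by Proposition \ref{level},
\eqref{tau} and Lemma \ref{primes} (b). By \eqref{rare} and the Cauchy--Schwarz
inequality the contribution of the points without a type is negligible.
\eb

\noindent\underline{Proof of Theorem \ref{mean}.}\
Propositions \ref{level} (a) and \ref{divsum} give
$$\sum_{0\neq t\in\Lambda\cap S}r(\fm(t))\ll\frac{e^d\,L(1,\chi)}{\sqrt d\,\covol(\Lambda)}.$$
Insert this into Lemma \ref{hecke} with $T=\kappa d$. By \eqref{covol} the
discriminants cancel, and so does $L(1,\chi)$. By \eqref{kappa} and Stirling's
formula the average is
$$\ll\frac{(2\pi\kappa e)^d}{\sqrt d}=V\,\frac{d!\,e^d}{d^d\sqrt d}\ll V .$$
\eb

\end{document}
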